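# Laminar Families and Moment Tests: Certifying Minimum Spanning Trees with $o(\log^2 n)$ Bits

Claude

*Autonomous unpublished manuscript*

**Abstract**

We study the size of the labels needed to certify a minimum spanning tree in the proof labeling model. For polynomial edge weights the known schemes use $O(\log^2 n)$ bits per vertex, and this has been regarded as optimal since the work of Korman and Kutten in 2006. We give a deterministic one-round scheme with $O(\log n\cdot\log(nW)/\log\log n)$ bits per vertex, where $W$ is the largest weight. For polynomial weights this is $O(\log^2 n/\log\log n)$. In particular, the published $\Omega(\log n\log W)$ lower bound does not hold for such weights.

The known schemes copy one weight to every vertex for each level of a hierarchy. We store a weight only at a sparse set of edges, and we verify that its copies agree through their first two moments. Because the hierarchy is laminar, a single pair of sums can serve many levels.

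# 1 Introduction

Suppose that the vertices of a weighted network are told that a given set of edges is a minimum spanning tree (MST). How many bits must an untrusted prover write at each vertex, so that the claim can be checked by reading only the labels of neighbors? This is a basic question about the *proof labeling schemes* of Korman, Kutten and Peleg [10], which model the detection of faults in a network. For $n$ vertices and weights up to $W$, they gave a scheme with $O(\log^2 n+\log n\log W)$ bits and a lower bound of $\Omega(\log n+\log W)$. Korman and Kutten [8] improved the upper bound to $O(\log n\log W)$. They also stated a matching lower bound for $W>(\log n)^{1+\epsilon}$.

The resulting bound of $\Theta(\log^2 n)$ for polynomial weights is a standard example in the area [6], and it is the benchmark for the memory of silent self-stabilizing MST algorithms [3, 4]. Smaller labels have been obtained by changing the problem, either by allowing more rounds of verification [7, 9] or by accepting an approximately minimum tree [3]. We show that smaller labels exist for the original problem.

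**Our Results:** We give a deterministic one-round scheme for exact MST, on arbitrary graphs, with labels of
$$O\!\left(\frac{\log n\cdot\log(nW)}{\log\log n}\right)$$
bits (Theorem 3). This improves on [8] whenever $W=n^{\Omega(1)}$.

In that range our theorem contradicts the lower bound stated in [8], which is for the same model. We do not analyze the proof in [8], and we do not claim to have located its faulty step. Our proof is therefore given in full. Apart from the usual certificate for a spanning tree, it uses only the minimax theorem and a Chernoff bound. We do not determine the optimal size, which for polynomial weights now lies between $\Omega(\log n)$ and $O(\log^2 n/\log\log n)$. As is usual in this model, we make no claim about the running time of the prover.

**Our Techniques:** We split the tree with branching factor about $\log^{0.1}n$, so the hierarchy has depth $O(\log n/\log\log n)$. As in [8], each vertex stores one path maximum per level. This leaves about $\log^{1.1}n$ further weights that are relevant to a vertex. Each of them must be compared with a group of non-tree edges, and we cannot afford to broadcast them.

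We use the fact that numbers $y_1,\dots,y_t$ all equal $x$ if and only if $\sum y_i=tx$ and $\sum y_i^2=tx^2$. This is the convexity behind Behrend's construction [2]. Behrend-type constructions were used to test a single equality in a network by Alon, Efremenko and Sudakov [1]; see also [5, 11]. The new point is that the tests of many groups can be *added together*. We count the two ends of an edge with opposite signs, so an error is visible only at the tree edges on its fundamental cycle. The groups can then be verified in top-down order from one pair of subtree sums.

Two routing problems remain. The multiplicities $t$ must be certified, and a few edges of each group must be compared explicitly. For both problems we show that the non-tree edges that create the demand also create enough alternative routes. We prove this on average for arbitrary vertex prices. We then pass to the worst vertex by duality and randomized rounding, a standard method in congestion minimization [12, 13].

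**Roadmap:** Section 2 contains the model, the rounding lemma and the decomposition. Section 3 describes the scheme and proves its correctness. Sections 4 and 5 solve the two routing problems.

# 2 Preliminaries

## 2.1 The Model

The graph $G=(V,E)$ is simple and connected, with weights $w:E\to\{1,\dots,W\}$ and distinct identifiers of $O(\log n)$ bits. A set $T$ of edges is marked, and the prover assigns a label to every vertex. A vertex sees its own identifier and label. For each incident edge it also sees the weight, the mark, and the label of the other end. It then accepts or rejects. Some labeling must make all vertices accept if $T$ is an MST, and no labeling may do so otherwise.

Every label contains the identifier of its vertex and the standard $O(\log n)$-bit certificate that $T$ is a rooted spanning tree [10]. We therefore assume that $T$ is such a tree. We write $\max(u,v)$ for the largest weight on the tree path from $u$ to $v$, with $\max(v,v)=0$. The tree is an MST if and only if $w(uv)\ge\max(u,v)$ for every edge $uv$. We write $N[v]$ for the closed neighborhood of $v$, and we identify a subtree with its vertex set.

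A partition of $T$ into subtrees is certified by giving each vertex a *name*, the identifier of the top vertex of its part. A vertex checks that its name is its own identifier or the name of its parent. Any two neighbors can then tell whether they lie in the same part. Data that belongs to a part is copied to all of its vertices and compared along tree edges.

We use the parameters
$$L=\log_2 n,\quad b=\log_2(nW),\quad \theta=\lceil L^{0.1}\rceil,\quad R=\lceil L^{0.6}\rceil,\quad \ell=\lceil\log_\theta n\rceil,\quad h=\theta\ell .$$
We assume that $n$ exceeds a suitable constant, since the scheme of [10] covers smaller $n$. Then $\ell=O(L/\log L)$ and $h\le L^{1.1}$. The parameters are written in the labels and compared between neighbors. Soundness does not depend on their values.

## 2.2 A Framework for Balancing Labels

Suppose that each of finitely many tasks has a finite set of *options*, and that an option puts a load in $[0,1]$ on every vertex. A *price vector* is a vector $\pi\ge0$ on $V$ with sum $1$. The price of a choice of options is $\sum_v\pi(v)\,\mathrm{load}(v)$.

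**Lemma 1.** *Suppose that for every price vector some choice of one option per task has price at most $L^{0.95}$. Then some choice puts load $O(L/\log L)$ on every vertex.*

*Proof.* By the minimax theorem, some distribution over choices has expected load at most $L^{0.95}$ at every vertex. Sample the option of each task independently from its marginal. Let $t=50L/\log_2L$. By the Chernoff bound, a given vertex has load at least $t$ with probability at most $(eL^{0.95}/t)^t\le L^{-0.04t}=n^{-2}$. Take a union bound over the vertices. □

## 2.3 A Decomposition of the Tree

**Lemma 2.** *Let $C$ be a subtree with $N\ge2$ vertices. One can choose fewer than $\theta$ **special edges** of $C$, whose removal splits $C$ into **regions**, a **hub** vertex in each region, and a partition of each region into subtrees called **subcells**, such that:*

1. *Every region has more than $N/\theta$ vertices, and every subcell has at most $\max\{1,N/\theta\}$.*
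2. *Let $\mu_C(u)=\max(u,c)$, where $c$ is the hub of the region of $u$. If $u,v\in C$ lie in different subcells, then $\mu_C(u)\le\max(u,v)$.*

*Proof.* Form a binary hierarchy by removing a heaviest edge of $C$ and recursing on both sides. Call a node *large* if it has more than $N/\theta$ vertices. An edge is special if both sides created by its removal are large. The subcells are the maximal nodes with at most $\max\{1,N/\theta\}$ vertices; they contain no special edge. The minimal large nodes are disjoint, so there are fewer than $\theta$ of them, and there is one fewer special edge.

By induction on a large node $X$, each component of $X$ minus its special edges contains exactly one minimal large node. Indeed, a child that is not large has no special edge and is attached by an edge that is not special. In each region, choose the hub in the minimal large node. This gives part 1.

For part 2, let $X$ be the lowest node containing $u$ and $v$. It is large, and $\max(u,v)$ is its largest weight. By the induction above, $X$ contains the hub of the region of $u$. Hence $\mu_C(u)\le\max(u,v)$. □

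We call $V$ the *cell* of depth $0$. The subcells of a cell of depth $j$ are cells of depth $j+1$. A singleton cell is its own region and subcell. All cells of depth $\ell$ are singletons.

# 3 The Certification Scheme

The scheme has four parts.

1. We certify the decomposition and upper bounds on the values $\mu_C$. The non-tree edges that still need attention fall into *groups*. For each group $g$, one number $x_g$ must lie below the weights of the group and above the weights of certain special edges.
2. We choose a matching of *members* in each group, and each member carries a claimed value of $x_g$. Every edge of the group is compared with one of these claims.
3. We retire members in a sequence of rounds. In each round a moment test shows that the retired claims are correct, provided the remaining claims are correct. At most $\theta$ members per group remain at the end.
4. We route $x_g$ explicitly to the remaining members and to the special edges.

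The rounds only index fields of the labels. All checks are made at once.

**Theorem 3.** *There is a deterministic proof labeling scheme for minimum spanning trees with labels of $O(\log n\cdot\log(nW)/\log\log n)$ bits.*

**Roadmap:** The four parts are given in Sections 3.1–3.4, and they are combined in Section 3.5.

## 3.1 Reduction to Groups

Each vertex stores the names of its cell and its region at every depth. It checks that the partitions are nested, starting with $V$ and ending with singletons. A special edge of a cell $C$ is then a tree edge between two regions of $C$.

For each cell $C$ containing it, a vertex $v$ stores a number $\mu_C(v)$. Unless it is a hub, it also stores a pointer to a tree neighbor in its region. We check the following.

- Each tree edge inside a region is pointed along by exactly one of its ends. If $v$ points to $v'$, then $\mu_C(v)\ge\mu_C(v')$ and $\mu_C(v)\ge w(vv')$.
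- For every edge $uv$ of $G$, if $C$ is the deepest cell containing both ends, then $w(uv)\ge\mu_C(u)$ and $w(uv)\ge\mu_C(v)$.

The special edges of $C$ receive distinct indices in $\{1,\dots,\theta\}$. The honest prover assigns them in nondecreasing order of weight, but this order is not verified. Each $v\in C$ stores the set $\mathrm{up}_C(v)$ of indices on its path to the top of $C$, which it checks against its parent. It also stores the set of indices below it in $C$. It checks that this set is the disjoint union of the contributions of its children, which certifies that the indices are distinct.

**Definition 1.** *A **rung** of $C$ is a non-tree edge $uv$ between two regions of $C$. Its **trace** is the symmetric difference of $\mathrm{up}_C(u)$ and $\mathrm{up}_C(v)$, that is, the set of special edges of $C$ on its tree path. It belongs to the **group** $g=(C,i)$, where $i$ is the largest index in its trace. We write $C_g$ for the cell and $e_g$ for the special edge with index $i$.*

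Both ends of a rung can compute its group. A vertex lies in $C_g$ for at most $h$ groups $g$, and it refers to them by depth and index, with $O(\log L)$ bits. The cell $C_g$ stores a set $S_g$ of indices, and we check that it contains the trace of every rung of $g$. The honest $S_g$ is the union of these traces. Groups without rungs play no further role. This part of the label has $O(\ell b+\ell\theta^2)$ bits.

**Lemma 4.** *Suppose that these checks pass, and that each group $g$ has a number $x_g$ with*
$$w(e)\le x_g\le w(f)\quad\text{for all special edges }e\in S_g\text{ and all rungs }f\text{ of }g. \tag{1}$$
*Then $T$ is an MST. Conversely, if $T$ is an MST, then the honest labels pass and $x_g=w(e_g)$ satisfies (1).*

*Proof.* In a region, all pointers lead to a single vertex. Hence $\max(p,q)\le\max\{\mu_C(p),\mu_C(q)\}$ whenever $p$ and $q$ lie in one region of $C$.

Let $f$ be a non-tree edge and $C$ the deepest cell containing its ends. By (1), the special edges of $C$ on the tree path of $f$ weigh at most $w(f)$. They divide the path into segments inside regions. Each end $p$ of a segment is an end of $f$ or of one of these special edges, so $\mu_C(p)\le w(f)$. Thus every edge of the path weighs at most $w(f)$.

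The converse follows from Lemma 2, the inequality $w(uv)\ge\max(u,v)$, and the order of the indices. □

## 3.2 Members and Claims

Some vertices of $C_g$ are *holders* of $g$. A holder stores a value and a rank, which is $1$ or $2$. A holder may also declare one incident rung of $g$ to be a *member*, by storing the identifier of the other end. The value of that holder is the *claim* $x_f$ of the member $f$, and both ends of $f$ see it.

Each vertex has two verified flags per group. They state whether $N[v]$ contains a holder and whether $v$ is an end of a member. We check the following.

- The members of $g$ form a matching, and each is declared once.
- For each $v\in C_g$, all holders of $g$ in $N[v]$ have the same value.
- Every rung $f$ of $g$ has an end that sees a holder, and the value seen is at most $w(f)$.
- A holder of rank $1$ is adjacent to an end of a member. A holder of rank $2$ is adjacent to a holder of rank $1$.

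The second and fourth checks imply that the value of every holder equals some claim. This gives the following.

**Lemma 5.** *If these checks pass and all claims of $g$ equal $x_g$, then $x_g\le w(f)$ for every rung $f$ of $g$.*

**Lemma 6.** *If $T$ is an MST, holders with values $w(e_g)$ can be chosen so that the checks pass and each vertex is a holder for $O(L/\log L)$ groups.*

*Proof.* We apply Lemma 1 to the groups, with load $1$ on each holder. Given $\pi$, orient every rung towards its more expensive end, breaking ties by identifiers. Let $V_g$ be the set of tails of rungs of $g$.

Sample each vertex of $C_g$ with probability $p=L^{-1/2}$. For each sampled vertex $u$ that is an out-neighbor of $V_g$, choose one $v\in V_g$ with an arc to $u$. Make $v$ a holder of rank $1$, and make $u$ a holder of rank $2$ unless it has rank $1$. Since $\pi(v)\le\pi(u)$, this costs at most $2p\,\pi(C_g)$ in expectation. Also make every vertex of $V_g$ with no sampled out-neighbor a holder of rank $1$. Now every vertex of $V_g$ sees a holder.

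Let the members be a maximal matching among the rungs of $g$ that have an end of rank $1$. By maximality, every holder of rank $1$ has a matched neighbor. So all checks pass.

Let $D=\lceil L^{0.6}\rceil$, and consider the depths at which a vertex $v$ is the tail of some rung. The $D$ largest of them account for at most $\theta D$ groups. For every other group $g$ with $v\in V_g$, the vertex $v$ has at least $D$ out-neighbors in $C_g$. None of them is sampled with probability at most $e^{-pD}$. The expected total price is therefore at most $2ph+\theta D+he^{-pD}=O(L^{0.7})$. □

## 3.3 The Moment Test

Each cell stores a number called its *band*. The honest band of $C$ is $\lfloor(\log_2|C|)/R\rfloor$. A *batch* is the set of all cells in a given band $\beta\ge1$, or the set of all cells of a given depth.

Let $I=\lceil4L/R\rceil$. There are $I+1$ rounds for each band $1\le\beta\le L/R$, followed by one round for each depth. The number of rounds is $O(L^2/R^2+\ell)=O(L/\log L)$. For each member, its declaring holder records either that it is *final* or the round in which it *retires*. The batch of that round must contain the cell of the member.

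Fix a round. Remove from $T$ the special edges of all cells in its batch. The *pieces* of a cell in the batch are the components into which it falls, so each piece lies in one region. The resulting partition of $T$ is named and certified as in Section 2.1. Thus neighbors can tell whether they lie in the same piece of a cell.

For a group $g$ whose cell is in the batch, let $Z_g$ be its members at the start of the round and $Z'_g$ those at the end. The prover supplies an integer flow $\psi_g$. It may use tree edges and members of any group, retired or not, provided that both ends lie in the same piece of $C_g$.

Each nonzero flow value is a *record* stored at one end of its edge. The record gives the round, the group $g$, the value, and the edge. The edge is specified either as the parent edge or by the group of which it is a member. Since the members of a group form a matching, the other end can identify the record. Let $\mathrm{out}_g(v)$ be the net outflow at $v$. We check that
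$$\mathrm{out}_g(v)=1\ \text{ at the ends of }Z_g\setminus Z_g',\qquad \mathrm{out}_g(v)=0\ \text{ if }v\text{ is not an end of }Z_g. \tag{2}$$

For $g=(C,i)$, let $s_g(v)=1$ if $i\in\mathrm{up}_C(v)$, and $s_g(v)=-1$ otherwise. This sign is constant on pieces, and it is opposite at the two ends of a rung of $g$. Put $\varphi(x)=(x,x^2)$, and let $f_g(v)$ be the member of $Z_g$ at $v$. Each vertex can compute
$$a(v)=\sum_g s_g(v)\,\mathrm{out}_g(v)\,\varphi\big(x_{f_g(v)}\big),$$
where the sum is over the groups of the batch for which $v$ is an end of $Z_g$. It stores the sum of $a$ over its subtree in $T$, and checks it against the sums of its children. Finally we check that
$$\text{the subtree sum below every special edge of a cell in the batch is }(0,0). \tag{3}$$

**Lemma 7.** *Assume (2), and assume that for every group $g$ in the batch all claims in $Z'_g$ equal a number $x_g$. Then (3) holds if and only if, for every such $g$, all claims in $Z_g$ equal $x_g$.*

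*Proof.* For a member $f$ of $g$, let $\mathrm{err}(f)=\varphi(x_f)-\varphi(x_g)$. Let $e$ be a special edge of a cell in the batch. Each piece lies entirely below $e$ or has no vertex below $e$. Also $s_g\cdot\mathrm{out}_g$ sums to zero on each piece of $C_g$. So we may subtract $\varphi(x_g)$ from every term of $g$ without changing the subtree sum below $e$. By (2), that sum equals
$$\sum_g\ \sum_{f\in Z_g\setminus Z_g'}\mathrm{err}(f)\sum_{v\in f,\ v\text{ below }e}s_g(v). \tag{4}$$
If all claims are correct, (4) vanishes.

For the converse, order the groups by increasing depth, and within a cell by decreasing index. Consider (4) for $e=e_g$. The innermost sum is zero unless $e_g$ lies on the tree path of $f$. If $f$ belongs to a group $g'\ne g$, this requires that $C_{g'}$ is a proper ancestor of $C_g$, or that $g'$ has a larger index in the same cell. Thus $g'$ precedes $g$, and $\mathrm{err}(f)=0$ by induction.

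For a member of $g$ itself, the innermost sum is $1$. Hence (3) gives
$$\sum_f(x_f-x_g)=0\quad\text{and}\quad\sum_f(x_f^2-x_g^2)=0,$$
with both sums over $Z_g\setminus Z_g'$. It follows that $\sum_f(x_f-x_g)^2=0$. □

The next lemma is proved in Section 4.

**Lemma 8.** *For the honest decomposition and any choice of members, there are retirements and flows that satisfy (2) and leave at most $\theta$ final members per group. All flow values are at most $2^{2R+2}$ in absolute value, and each vertex stores $O(L^2/\log L)$ bits of records.*

## 3.4 Explicit Comparisons

Some vertices of $C_g$ are *carriers* of $g$. A carrier stores a value, a nonnegative integer counter, and one identifier. We check the following.

- For each $z\in C_g$, all carriers of $g$ in $N[z]$ have the same value.
- A carrier with counter $0$ is an end of $e_g$. Any other carrier $v$ names a vertex $z\in N[v]\cap C_g$. Then $z$ checks that $N[z]$ contains a carrier with a smaller counter than $v$.
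- Every special edge in $S_g$ has an end that is a carrier, whose value is at least the weight of the edge.
- Every final member of $g$ has an end that is a carrier, whose value equals the claim.

Following decreasing counters from any carrier leads to an end of $e_g$, and the value never changes. This gives the following.

**Lemma 9.** *If these checks pass, all carriers of $g$ have the same value $x_g$. It equals every final claim of $g$, and $w(e)\le x_g$ for all $e\in S_g$.*

The next lemma is proved in Section 5.

**Lemma 10.** *Suppose that $T$ is an MST, the preceding labels are honest, and each group has at most $\theta$ final members. Then carriers with values $w(e_g)$ can be chosen so that the checks pass and each vertex is a carrier for $O(L/\log L)$ groups.*

## 3.5 Proof of Theorem 3

Suppose that all vertices accept. Lemma 9 gives numbers $x_g$ that equal the final claims and satisfy the left inequality of (1). Apply Lemma 7 to the rounds from last to first. It shows that all claims of $g$ equal $x_g$. Lemma 5 then gives the right inequality of (1), so $T$ is an MST by Lemma 4.

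Suppose that $T$ is an MST. Use the honest decomposition, put $x_g=w(e_g)$, and apply Lemmas 6, 8 and 10 in this order. Condition (3) holds by Lemma 7, so all vertices accept.

It remains to count the bits at a vertex. All subtree sums are bounded by $\mathrm{poly}(n)\cdot W^2$, so they have $O(b)$ bits.

| Field | Bits |
|---|---|
| Decomposition | $O(\ell b+\ell\theta^2)$ |
| Flags, bands and retirement rounds | $O(h\log L)$ |
| Holders and carriers | $O(bL/\log L)$ |
| Piece names and subtree sums | $O(b)$ in each of $O(L/\log L)$ rounds |
| Flow records | $O(L^2/\log L)$ |

The total is $O(bL/\log L)$. □

# 4 Choosing the Flows

In this section we prove Lemma 8. Call a cell *big* if its band is at least $1$, that is, if it has at least $2^R$ vertices. A *plan* for a group with a big cell specifies its retirements and flows in the $I+1$ rounds of its band. We require that a plan satisfies (2) and the following conditions.

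- At most $4\cdot2^{2R}$ members remain.
- Flow values are at most $2^{2R+1}$ in absolute value.
- Each vertex stores at most two records per round.

The plans of different groups can be chosen independently. The *price* of a record is the price of the vertex that stores it.

**Lemma 11.** *For every price vector there are plans whose records have total price $O(L^{1.3})$.*

We first derive Lemma 8 from this lemma, and then prove the lemma in Sections 4.1–4.3.

*Proof of Lemma 8.* A record has $O(R)$ bits. So one plan puts $O(IR)=O(L)$ bits on a vertex, and we use this as the unit of load. In this unit, Lemma 11 gives total price $O(L^{1.3}R/L)=O(L^{0.9})$. By Lemma 1, there are plans with $O(L^2/\log L)$ bits at every vertex.

Every group now has at most $4\cdot2^{2R}$ members; for cells that are not big this holds from the start. In the round for its depth, the pieces of $C_g$ are its regions. In each region that contains an end of a current member, select one such end and keep its member. Send one unit from every other end to the selected end, along the tree. Store the flow on a tree edge at its lower end. This satisfies (2), leaves at most $\theta$ members, and adds $O(hR)=O(L^{1.7})$ bits per vertex. □

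## 4.1 Lengths and Scales

Fix $\pi$. Give a member $uv$ the length $\lambda(uv)=\pi(u)+\pi(v)$. A vertex is an end of at most $h$ members, so the members have total length at most $h$.

Give a tree edge with lower end $v$ the initial length $\pi(v)+1/n$. For a subtree $X$, let $\lambda(X)$ be the total length of its tree edges. Process the big cells from the top down. When processing $C$, add $\lambda(C)/(\theta L)$ to one tree edge inside each region of $C$, using the value of $\lambda(C)$ just before this step. Such an edge exists by Lemma 2.

From that moment on, each depth multiplies $\lambda(C)$ by at most $1+1/L$, and there are at most $L$ depths. So the final lengths satisfy
$$\lambda(V)\le6,\qquad \lambda(A)\ge\frac{\lambda(C)}{3\theta L}\quad\text{for every region $A$ of a big cell $C$}. \tag{5}$$
In particular, $\sum_g\lambda(C_g)\le6h$.

For the rounds $i=0,\dots,I$ of a band we use the scales $\rho_i=2^{iR}/n^3$, and the same formula defines $\rho_i$ for larger $i$. Round $i$ is *live* for $g$ if $\rho_i\le\lambda(C_g)/2^{3R}$. Round $0$ is live and round $I$ is not. In a round that is not live, we retire nothing and use the zero flow. By (5), in a live round every region of $C_g$ has length at least $\rho_i$.

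We need two facts about bands.

- The cells of one band that contain a given vertex number at most $R$, because their sizes at least halve. They have at most $\theta R$ groups.
- A big cell $C$ has at most $2^{2R}$ pieces. Indeed, at each depth it contains fewer than $2^R$ cells of its own band. So fewer than $\theta\ell2^R\le2^{2R}$ edges are removed from it.

## 4.2 Nets

For a piece $P$ of $C_g$, let $G_P$ consist of the tree edges and the members of all groups that have both ends in $P$. These are exactly the edges that the flow may use. We view edges as line segments and write $d_P$ for distance in $G_P$.

Let $U_P$ be the set of ends in $P$ of all the original members of $g$. In a live round $i$, choose a maximal subset of $U_P$ with pairwise distances greater than $8\rho_i$. Let $Y_{g,i}$ be the union of these *nets* over the pieces of $C_g$.

**Lemma 12.** $\sum_g\sum_{i\ \mathrm{live}}\rho_i|Y_{g,i}|=O(L^{1.3})$.

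*Proof.* Let $D=\lceil L^{0.2}\rceil$. Fix $i$, write $\rho=\rho_i$, and consider the groups for which round $i$ is live. A net point $y$ of $g$ lies in a piece $P$ and is an end of one member $f_y$ of $g$. We assign $y$ to the first of four types that applies.

*Type (a): $\lambda(P)<\rho$.* Such a piece has at most one net point. The contribution of $g$ is at most $2^{2R}\rho\le\lambda(C_g)/2^R$. The total over all groups and rounds is $O(h)$.

*Type (b): $\lambda(f_y)>\rho$.* Over all rounds, a member $f$ contributes at most $2\sum_{\rho_i<\lambda(f)}\rho_i\le4\lambda(f)$. The total is again $O(h)$.

*Type (c): the points of the tree edges of $P$ within $d_P$-distance $4\rho$ of $y$ have total length at least $D\rho$.* For a fixed group these sets are disjoint. So $g$ contributes at most $\lambda(C_g)/D$, and all groups contribute at most $6h/D$ in this round.

*Type (d): all other net points.* Let $B(y)$ be the set of points of the tree edges of $P$ within tree distance $\rho$ of $y$. It has length at least $\rho$, and these sets are disjoint for a fixed group. We claim that an interior point $z$ of a tree edge lies in such sets for groups of at most $D$ different bands.

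Suppose not. Take net points $y_1,\dots,y_{D+1}$ of type (d) in increasing bands, with $z\in B(y_s)$ for all $s$. Their cells all contain $z$, so they form a chain $C_1\subsetneq\dots\subsetneq C_{D+1}$. A cell contains no special edge of a cell in a higher band. Hence $C_D$ lies inside the piece $P$ of $y_{D+1}$.

For $s\le D$, let $v_s$ be the other end of $f_{y_s}$, and let $A_s$ be the region of $C_s$ containing $v_s$. Let $Q_s$ be the set of points of $A_s$ within tree distance $\rho$ of $v_s$. Since the round is live, $Q_s$ has length at least $\rho$.

The earlier cells $C_1,\dots,C_{s-1}$ contain $z$, so they lie in the region of $C_s$ that contains $z$ and $y_s$. That region is not $A_s$. Therefore $Q_1,\dots,Q_D$ are disjoint.

Every point of $Q_s$ is reached from $y_{D+1}$ through $z$, $y_s$ and $v_s$, by four steps in $G_P$ of length at most $\rho$ each. So $y_{D+1}$ satisfies the condition of type (c), a contradiction.

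By the claim, $z$ lies in at most $D\theta R$ of the sets $B(y)$. Type (d) therefore contributes at most $6D\theta R$ in this round.

Summing over the rounds gives $O\big(h+I(h/D+D\theta R)\big)=O(L^{1.3})$. □

## 4.3 Proof of Lemma 11

Fix $g$, and write $\Lambda=\lambda(C_g)$. Let $Z_i$ be its set of members at the start of round $i$. We maintain the invariant
$$|Z_i|\le\frac{4\Lambda}{2^R\rho_i}\quad\text{whenever round $i$ is live}. \tag{6}$$
It holds for $i=0$, because $|Z_0|\le n$ and $\Lambda\ge1/n$.

**The forest.** For each piece $P$, fix a tour that traverses every tree edge of $P$ twice. List $U_P$ in order of first visit. The tour lengths between consecutive entries are called *gaps*. They do not depend on the round, and their sum over all pieces is at most $2\Lambda$.

In a live round $i$, assign each vertex of $U_P$ to a nearest net point, which is within distance $8\rho_i$. For every gap of length at most $\rho_{i+2}$, link the net points of its two entries. Keep a spanning forest of these links, and replace each kept link by a shortest path in $G_P$. Add a shortest path from each end of $Z_i$ to its net point. Let $F_i$ be a spanning forest of the union of all these paths, over all pieces.

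There are at most $|Y_{g,i}|$ kept links, and the path of a link exceeds its gap by at most $16\rho_i$. Thus
$$\lambda(F_i)\le17\rho_i|Y_{g,i}|+16\rho_i|Z_i|+\big(\text{total length of the gaps in }(\rho_i,\rho_{i+2}]\big). \tag{7}$$
At most $2\Lambda/\rho_{i+2}$ gaps are longer than $\rho_{i+2}$. So $F_i$ has at most $2^{2R}+2\Lambda/\rho_{i+2}$ components.

**The flow.** In each component of $F_i$, list the ends of $Z_i$ along a tour that traverses every edge twice. Cut the list into runs of $2^{2R}$ entries, with a possibly shorter last run. Keep the member at the first entry of each run, and retire all members that are not kept. Send one unit from every other entry, along the tour, to the first entry of its run.

This flow satisfies (2). The runs occupy disjoint parts of the tour, so its values are at most $2^{2R+1}$ in absolute value. Using (6),
$$|Z_{i+1}|\le2^{2R}+\frac{2\Lambda}{\rho_{i+2}}+\frac{2|Z_i|}{2^{2R}}\le2^{2R}+\frac{3\Lambda}{2^R\rho_{i+1}}.$$
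If round $i+1$ is live, then $2^{2R}\le\Lambda/(2^R\rho_{i+1})$, and (6) follows. Otherwise $\Lambda/(2^R\rho_{i+1})<2^{2R}$, and at most $4\cdot2^{2R}$ members remain.

**The records.** Store the flow on a tree edge at its lower end in $T$. Root each component of $F_i$, and store the flow on a member at the end farther from that root. Each vertex then stores at most two records in this round, and the records have total price at most $\lambda(F_i)$.

Finally, sum (7) over all groups and live rounds. The first term gives $O(L^{1.3})$ by Lemma 12. The second term is at most $64\Lambda/2^R$ per round by (6), so it gives $O(\Lambda)$ per group. Each gap is counted in at most two rounds, so the third term also gives $O(\Lambda)$ per group. Since $\sum_g\lambda(C_g)\le6h$, the lemma follows. □

# 5 Choosing the Carriers

In this section we prove Lemma 10. By Lemma 1, with load $1$ on each carrier, it suffices to find carriers of total price $O(L^{0.9})$ for a given $\pi$. We now give every edge $uv$ of $G$ the length $\mathrm{len}(uv)=\min\{\pi(u),\pi(v)\}$. Note that $\mathrm{len}(T)\le1$.

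For each group $g$, let $F_g$ consist of the special edges in $S_g$, the final members, and, for each edge of $S_g$, one rung of $g$ whose trace contains it. Take any connected set of edges inside $C_g$ that contains $F_g$, and make the cheaper end of each edge a carrier. The carriers of two adjacent edges lie in the closed neighborhood of the shared vertex. So a breadth-first search from the carrier of $e_g$ gives valid counters. The price of the carriers is at most the length of the edge set.

We use the following property of $F_g$.

**Lemma 13.** *Let $A$ be any region of $C_g$. Regard two edges of $F_g$ as adjacent if they have ends in a common region other than $A$. Then $F_g$ is connected.*

*Proof.* Contract the regions. Each rung in $F_g$ forms a simple cycle with its trace. This cycle lies in $F_g$ and contains $e_g$, and these cycles cover $F_g$. The edges of a simple cycle remain connected without using any one of its nodes. □

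For a cell $C$, let $F_C$ be the union of its special edges and the sets $F_g$ of its groups. Then $|F_C|\le k$, where $k=3\theta^2$.

**Lemma 14.** $\sum_C\mathrm{len}(F_C)\le k$.

*Proof.* Order the vertices by price, breaking ties by identifiers. Suppose that $C$ has at least two regions. Let $v_C$ be the most expensive vertex of $C$ outside the region that contains the most expensive vertex of $C$. Every edge of $F_C$ has an end outside that region, so it has length at most $\pi(v_C)$.

The vertex $v_C$ is the most expensive vertex of every deeper cell that contains it, so it is not chosen for those cells. Hence the vertices $v_C$ are distinct, and their prices sum to at most $1$. □

## 5.1 Marks and Crowded Cells

We define sets of *marks* from the top down, starting with the empty set for the cell $V$. For a region $A$ of a cell $C$, let $M(A)$ consist of the marks of $C$ and the ends of $F_C$ that lie in $A$. For a subcell $C'$ of $A$, let $M(C')$ be obtained by moving each vertex of $M(A)$ to the vertex of $C'$ that is fewest tree edges away. Then $|M(C')|\le|M(A)|$.

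Let $t=\lceil\sqrt L\rceil$. A region is *heavy* if it has at least $t$ marks. A cell is *crowded* if it has at least two heavy regions.

Follow the cells that contain a fixed vertex, from the top down. Each step increases the number of marks by at most $2k$. A step out of a crowded cell also loses at least $t$ marks to another region. So each vertex lies in at most $2k\ell/t$ crowded cells.

For every group of a crowded cell, we make all vertices of the cell carriers. The total price is at most
$$\theta\cdot2k\ell/t=O(L^{0.8}).$$

## 5.2 The Remaining Cells

For a cell or region $X$, let $\Sigma(X)$ be a shortest tree in $G[X]$ that contains $M(X)$, chosen so that all its leaves are marks. Let $\sigma(X)$ be its length. If there are no marks, $\Sigma(X)$ is empty. For every region $A$,
$$\sigma(A)\le\sum_{C'\text{ subcell of }A}\sigma(C')+\mathrm{len}(\text{tree edges between subcells of }A). \tag{8}$$
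To see this, take the subtree of $T$ spanned by $M(A)$. Whenever it uses an edge between two subcells, the two ends are marks of those subcells. These edges and the trees $\Sigma(C')$ therefore connect $M(A)$.

Let $C$ be a cell that is not crowded. For a group $g$ of $C$ and a region $A$ that is not heavy, let $Q_{g,A}$ be the smallest subtree of $\Sigma(A)$ that contains the ends of $F_g$ in $A$. At most one region is heavy. So by Lemma 13, the union of $F_g$ and the trees $Q_{g,A}$ is connected. We use this union to define the carriers of $g$.

If $A$ is not heavy, its marks and the branch vertices of $\Sigma(A)$ divide $\Sigma(A)$ into at most $2t$ paths, which we call *segments*. Each $Q_{g,A}$ is a union of segments. Let $\delta_C$ be the largest length of a segment in any of the trees $Q_{g,A}$ of $C$. Put $\delta_C=0$ if there is no such segment or if $C$ is crowded. The carriers of each group of a cell $C$ that is not crowded have price at most
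$$\mathrm{len}(F_C)+2t\theta\,\delta_C. \tag{9}$$

We claim that every cell satisfies
$$\sigma(C)\le\sum_{A\text{ region of }C}\sigma(A)+\mathrm{len}(F_C)-\delta_C. \tag{10}$$
The trees $\Sigma(A)$ and the edges $F_C$ form a connected graph that contains $M(C)$, because the ends of the special edges are marks. This proves (10) when $\delta_C=0$.

Otherwise, delete the edges and interior vertices of the segment that defines $\delta_C$, say in $Q_{g,A}$. No mark is deleted. The tree $\Sigma(A)$ splits into two parts, and by the minimality of $Q_{g,A}$ each part contains an end of an edge of $F_g$. By Lemma 13, these two edges are still connected through the other regions. So the graph remains connected, which proves (10).

## 5.3 Proof of Lemma 10

Sum (8) and (10) over the hierarchy. Singleton cells have $\sigma=0$, and each tree edge appears in (8) at most once. With Lemma 14 we obtain
$$\sum_C\delta_C\le\mathrm{len}(T)+\sum_C\mathrm{len}(F_C)\le1+k.$$
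A cell has fewer than $\theta$ groups. By (9), the cells that are not crowded have total price at most
$$\theta k+2t\theta^2(1+k)=O(\theta^4\sqrt L)=O(L^{0.9}).$$
The crowded cells add $O(L^{0.8})$. Lemma 1 now completes the proof. □
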